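\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HF}{\mathrm{HF}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mainA}{Theorem \ref{RB}}
\newtheorem*{mainB}{Theorem \ref{RK}}
\newtheorem*{mainC}{Theorem \ref{CS}}

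\title[Rudin-Blass minimal measures]{Rudin-Blass minimal measures and the inequality $\dd\leq\uu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska used $\mathfrak p=\cc$ to construct a Rudin-Blass minimal measure on $\omega$ which is not a Q-measure. We show that $\dd\leq\uu$ suffices, and that it is equivalent to the generic existence of such measures. In particular they exist in the Laver model, which has no Q-measures. This answers a question of those authors. In the usual countable support models, $\dd\leq\uu$ is equivalent to the existence of a shift invariant Rudin-Blass minimal measure. We also characterize the generic existence of Rudin-Keisler minimal P-measures.
\end{abstract}

\maketitle

\section*{Introduction}

In this article a \emph{measure} is a finitely additive probability on $\mathcal P(\omega)$ vanishing on finite sets. The two-valued measures are the free ultrafilters, and the Rudin-Blass (RB) and Rudin-Keisler (RK) orderings extend from ultrafilters to all measures.

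Among ultrafilters, RB-minimality characterizes the Q-points. Following \cite{BMMS}, call $\mu$ a \emph{Q-measure} if each partition of $\omega$ into finite sets has a selector of measure $1$, and a \emph{Q$^+$-measure} if each such partition has a selector of positive measure (see also \cite{AMPS}). Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska \cite{BMMS} showed that Q-measures are RB-minimal. Their main theorem says that the converse fails under $\mathfrak p=\cc$: there is then a shift invariant measure which is both RB-minimal and RK-minimal. Such a measure is not Q$^+$, and in particular it is not selective. They also noted that the Filter Dichotomy excludes RB-minimal measures, so some hypothesis is needed.

The existence of non-atomic Q-measures has since been studied further by Horvath and \"Ozalp \cite{HO}. For minimal measures which are not Q$^+$ we know of no improvement on $\mathfrak p=\cc$. Our main result replaces it with an inequality between the dominating number $\dd$ and the ultrafilter number $\uu$.

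\begin{mainA}
$\dd\leq\uu$ if and only if every measure on an algebra of size less than $\dd$ extends to an RB-minimal measure which is not Q$^+$. In this case there are $2^\cc$ pairwise RB-incomparable RB-minimal measures which are shift invariant and extend the asymptotic density.
\end{mainA}

The inequality $\dd\leq\uu$ follows from each of $\dd=\aleph_1$, $\mathfrak b=\dd$, $\mathrm{cov}(\mathcal M)=\dd$ and $\uu=\cc$. For comparison, the analogous extension property for non-atomic Q-measures is equivalent to $\mathrm{cov}(\mathcal M)=\dd$, see \cite{AMPS}. The Rudin-Keisler part of the theorem of \cite{BMMS} has a similar sharp form.

\begin{mainB}
$\dd=\uu=\cc$ if and only if every measure on an algebra of size less than $\cc$ extends to an RK-minimal P-measure which is not Q$^+$.
\end{mainB}

The first half of \cite[Problem 7.2]{BMMS} asks whether RB-minimal measures can exist in the absence of Q-measures, or even of Q$^+$-measures. By the above theorems this happens in the Laver model (Corollary \ref{laver}).

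In the models obtained from CH by countable support iterations of length $\omega_2$ of proper forcings of size at most $\aleph_1$, our hypothesis is exact even for the existence of a single measure.

\begin{mainC}
In every such model there is a shift invariant RB-minimal measure if and only if $\dd\leq\uu$.
\end{mainC}

This equivalence is not a theorem of ZFC (Proposition \ref{FS}), and we do not characterize plain existence in ZFC. We do prove a necessary condition: a minimal measure which is not a Q-measure yields $2^\cc$ near coherence classes of ultrafilters (Theorem \ref{classes}).

From \cite[Lemma 5.10]{BMMS} we take the idea of producing almost invariant vectors by averaging the iterates of a sequence of finitely supported measures. The construction there diagonalizes all earlier requirements by a single sequence, which is where $\mathfrak p$ enters. We never diagonalize. We first choose an infinite-to-one function which serves all earlier requirements at once, and then cut it down to a finite-to-one function.

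Section \ref{prelim} fixes the notation. Section \ref{constr} contains the construction, and Section \ref{exist} the existence theorems. Section \ref{obstr} deals with the obstructions, and Section \ref{quest} with what remains open.

\section{Preliminaries}\label{prelim}

An \emph{algebra} is a subalgebra of $\mathcal P(\omega)$ containing the finite sets. Measures on algebras also vanish on finite sets, and ultrafilters are free. We identify an ultrafilter $\U$ with its two-valued measure $\delta_\U$. The measures form a compact subset of $[0,1]^{\mathcal P(\omega)}$. A measure is \emph{non-atomic} if $\omega$ has finite partitions into sets of arbitrarily small measure. Equivalently, the associated Radon measure on $\beta\omega$ vanishes on points.

For $f\in\omega^\omega$ let $f[\mu](A)=\mu(f^{-1}[A])$. A measure $\mu$ is \emph{RB-minimal} if for every finite-to-one $f$ there is a finite-to-one $e$ with $(e\circ f)[\mu]=\mu$. It is \emph{RK-minimal} if for every $f$ with $\mu$-null fibres there is $e\in\omega^\omega$ with $(e\circ f)[\mu]=\mu$. It is a \emph{P-measure} if every decreasing sequence $\langle A_n\rangle_n$ has a pseudo-intersection of measure $\lim_n\mu(A_n)$. It is \emph{shift invariant} if $\mu(A+1)=\mu(A)$ for all $A$.

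Call $A\subseteq\omega$ \emph{thin} if $\max_x|A\cap[x,x+n)|/n\to0$. The following observations are essentially in \cite[Fact 4.8, Theorem 5.3, Proposition 5.4]{BMMS}.

\begin{fact}\label{basic}
Let $\mu$ be a measure.
\begin{enumerate}
\item If $\mu$ is an RB-minimal P-measure, then it is RK-minimal.
\item If $\mu$ is shift invariant, then it is non-atomic and vanishes on thin sets.
\item If $h[\mu]=\mu$ for a finite-to-one $h$ such that $h(x)<x$ for all $x>0$, then $\mu$ is not Q$^+$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) If $f$ has null fibres, then the sets $f^{-1}[\omega\setminus n]$ have a pseudo-intersection of measure $1$. On this set $f$ agrees with a finite-to-one function.

(2) The residue classes modulo $n$ have measure $1/n$. Moreover, $n\mu(A)=\int|A\cap[x,x+n)|\,d\mu(x)$.

(3) Let $k(x)$ be the least $i$ with $h^i(x)=0$. Then $k$ is finite-to-one and $k(x)=k(h(x))+1$ for $x>0$, so $k[\mu]$ is shift invariant. If $S$ is a selector of the partition into the sets $\{x\colon n^2\leq k(x)<(n+1)^2\}$, then $k[S]$ is thin. Hence $\mu(S)\leq k[\mu](k[S])=0$.
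\end{proof}

For cardinal invariants we refer to \cite{Blass}. Recall that for any family of fewer than $\rr$ infinite subsets of $\omega$ there is a set splitting all of them. Ultrafilters $\U$ and $\V$ are \emph{nearly coherent} if $f[\U]=f[\V]$ for some finite-to-one $f$. This is an equivalence relation, and $f$ can be taken nondecreasing \cite{NCF}. We use the following known results.

\begin{fact}\label{known}\
\begin{enumerate}
\item (Aubrey \cite{Aubrey}) $\rr\geq\min\{\dd,\uu\}$.
\item (See \cite{Ketonen}, \cite{NCF}.) An ultrafilter generated by fewer than $\dd$ sets is a P-point and is not a Q-point.
\item (See \cite{Blass73}.) If $h[\U]=\U$, then $h$ is the identity on a set in $\U$. Hence every RB-minimal or RK-minimal ultrafilter is a Q-point.
\item (Banakh, Blass \cite{BB}) The number of near coherence classes is finite or $2^\cc$. It is $2^\cc$ if $\dd\leq\uu$.
\end{enumerate}
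\end{fact}

\section{Constructions of measures}\label{constr}

\subsection{Systems of convex sets.}

Let $\Delta$ be the countable set of finitely supported probability distributions on $\omega$ with rational values. We equip it with the $\ell^1$ distance, and write $\delta_m$ for the point mass at $m$. A subset of $\Delta$ is \emph{convex} if it is closed under rational convex combinations. For $W\subseteq\Delta$ put
\[ W^{(n)}=\{p\in W\colon \min\supp p\geq n\}. \]

\begin{df}
A set $W\subseteq\Delta$ is \emph{large} if it is convex and every $W^{(n)}$ is nonempty. A \emph{system} is a nonempty family $\W$ of large sets which is directed downwards by inclusion. A \emph{limit} of $\W$ is a point of $[0,1]^{\mathcal P(\omega)}$ lying in the closure of $W^{(n)}$ for all $W\in\W$ and $n\in\omega$.
\end{df}

By compactness every system has a limit, and every limit is a measure. If $\W\subseteq\W'$, then every limit of $\W'$ is a limit of $\W$.

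\begin{exa}\label{exalg}
Let $\mu_0$ be a measure on an algebra $\mathbb A$. Consider all sets
\[ \{p\in\Delta\colon p(A_j)>r_j\text{ for }j<l\}, \]
where $A_j\in\mathbb A$ and $r_j<\mu_0(A_j)$ are rational. They are large, because in the finite Boolean algebra generated by the sets $A_j$ every atom of positive measure is infinite. So they form a system of size at most $|\mathbb A|$. Each limit $\mu$ satisfies $\mu\geq\mu_0$ on $\mathbb A$. Passing to complements, we see that $\mu$ extends $\mu_0$.
\end{exa}

\begin{exa}\label{exdens}
For $n\geq1$ let $c_n$ be the uniform distribution on $[n!,(n+1)!)$. For an infinite $Z\subseteq\omega\setminus\{0\}$, the convex hulls of the sets $\{c_n\colon n\in Z\setminus k\}$, $k\in\omega$, form a countable system $\W_Z$. We have $c_n(A+1)-c_n(A)\to0$ for all $A$, and $c_n(A)$ tends to the asymptotic density of $A$ whenever that exists. So every limit of $\W_Z$ is shift invariant and extends the density. It also gives measure $1$ to $\bigcup_{n\in Z}\supp c_n$.
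\end{exa}

\subsection{Splitting chains.}

Let $\HF$ be the set of hereditarily finite sets. Functions in $\omega^\omega$, subsets of $\Delta$ and sequences of elements of $\Delta$ are subsets of $\HF$. We code a sequence of subsets of $\omega$ by a subset of $\omega\times\omega$. We also fix a recursive enumeration of $\Delta$, so that we can speak of the first element of a subset of $\Delta$.

A family $M\subseteq\mathcal P(\HF)$ is \emph{closed} if it contains every set definable in a structure $(\HF,\in,X_1,\dots,X_n)$ with $X_1,\dots,X_n\in M$. In other words, $M$ is closed under arithmetical definitions. Every infinite subfamily of $\mathcal P(\HF)$ lies in a closed family of the same size.

A function $\varphi\in\omega^\omega$ is \emph{unbounded over} $M$ if it is nondecreasing and for every $\psi\in M\cap\omega^\omega$ we have $\psi(n)\leq\varphi(n)$ for infinitely many $n$.

\begin{df}
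A function $g\in\omega^\omega$ \emph{splits blocks over} $M$ if for every sequence $\langle a_n\rangle_n\in M$ of nonempty finite subsets of $\omega$ with $\min a_n\to\infty$, and for every $m$, there are infinitely many $n$ with $g[a_n]=\{m\}$.

A \emph{splitting chain} is an increasing sequence $\langle M_\alpha\rangle_{\alpha<\lambda}$ of closed families, with $\lambda$ a limit ordinal, such that each $M_{\alpha+1}$ contains a function which splits blocks over $M_\alpha$.
\end{df}

Part (1) below is a variant of the known computation of the finitely reaping number (see \cite{Brendle}).

\begin{lem}\label{split}
Let $M$ be closed.
\begin{enumerate}
\item If $|M|<\min\{\dd,\rr\}$, then some function splits blocks over $M$.
\item If $g$ splits blocks over $M$, then every closed family containing $g$ contains a function unbounded over $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each relevant sequence $a=\langle a_n\rangle_n\in M$ choose an interval partition in which every interval includes two of the sets $a_n$, one lying entirely below the other. As $|M|<\dd$, there is an interval partition $\langle J_i\rangle_i$ such that, for each $a$, infinitely many of the chosen intervals include no $J_i$ (see \cite[Theorem 2.10]{Blass}). Such an interval meets at most two of the $J_i$, so one of its two sets lies in a single $J_i$. Thus
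\[ S_a=\{i\colon a_n\subseteq J_i\text{ for some }n\} \]
is infinite. As $|M|<\rr$, we can recursively choose pairwise disjoint sets $Z_m$ such that $Z_m$ splits $S_a\setminus\bigcup_{j<m}Z_j$ for every $a$. Any $g$ which equals $m$ on $J_i$ whenever $i\in Z_m$ is as required.

(2) Let $\varphi(n)=\min\{x\geq n\colon g(x)=0\}$. Given $\psi\in M$, there are infinitely many $n$ such that $g$ equals $1$ on $[n,n+\psi(n)]$. For these $n$ we have $\varphi(n)>\psi(n)$.
\end{proof}

\subsection{Adding an invariance.}

For a strictly increasing $\rho\in\omega^\omega$ let
\[ N_\rho(x)=\{y\colon y\leq\rho(x)\text{ and }x\leq\rho(y)\}. \]
This is a finite set containing $x$. For $h\in\omega^\omega$ put
\[ Y(h,\rho)=\{x\colon h\text{ is constant on }N_\rho(x)\}. \]
The next lemma is the main step. Note that $h$ does not depend on $W$, $\rho$ or $k$.

\begin{lem}\label{inv}
Let $M\subseteq M'$ be closed. Suppose that $g\in M'$ splits blocks over $M$ and that $\varphi$ is unbounded over $M'$. Define
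\[ h(x)=\begin{cases} g(x)&\text{if }g(x)<x\leq\varphi(g(x)),\\ \max\{x-1,0\}&\text{otherwise.}\end{cases} \]
Then $h$ is finite-to-one and $h(x)<x$ for $x>0$. Moreover, for every large $W\in M$, every strictly increasing $\rho\in M$ and every $k\geq1$, the set
\[ W[\rho,k]=\{p\in W\colon p(Y(h,\rho))=1\text{ and }\|h[p]-p\|_1\leq2/k\} \]
is large.
\end{lem}

\begin{proof}
The first assertion is clear, since $h^{-1}[\{m\}]\subseteq[0,\varphi(m)]\cup\{m+1\}$. The set $W[\rho,k]$ is convex. It remains to find elements of it with supports arbitrarily far out.

Let $p_n$ be the first element of $W^{(n)}$, and let
\[ a_n=\bigcup\{N_\rho(x)\colon x\in\supp p_n\}. \]
Then $\langle a_n\rangle_n\in M$. Also $\min a_n\to\infty$, because $\rho(y)\geq n$ for $y\in a_n$. For each $j$ let $n(j)$ be the least $n$ with $\min a_n>j$ and $g[a_n]=\{j\}$. Put
\[ q_j=p_{n(j)},\qquad b_j=a_{n(j)},\qquad \psi(m)=\max\bigcup_{j\leq m}b_j. \]
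The function $\psi$ is nondecreasing, satisfies $\psi(m)>m$ and belongs to $M'$. Its $k$-th iterate $\psi^k$ is also in $M'$. Hence there are arbitrarily large $m$ with $\psi^k(m)\leq\varphi(m)$. Fix such an $m$.

If $m\leq j\leq\psi^{k-1}(m)$ and $x\in b_j$, then
\[ g(x)=j<x\leq\psi^k(m)\leq\varphi(m)\leq\varphi(j). \]
So $h$ is constantly $j$ on $b_j$, and therefore
\begin{equation}\label{back}
h[q_j]=\delta_j\quad\text{and}\quad q_j(Y(h,\rho))=1\qquad\text{for }m\leq j\leq\psi^{k-1}(m).
\end{equation}

Define $u_0=\delta_m$ and $u_{i+1}=\sum_j u_i(\{j\})\,q_j$. By induction, $\supp u_i\subseteq[m,\psi^i(m)]$. For $1\leq i\leq k$, convexity gives $u_i\in W$, and \eqref{back} gives $h[u_i]=u_{i-1}$ and $u_i(Y(h,\rho))=1$. Let $p=(u_1+\dots+u_k)/k$. Then $h[p]-p=(u_0-u_k)/k$, so $p\in W[\rho,k]$. Finally, $\min\supp p\geq m$.
\end{proof}

\subsection{Adding pseudo-intersections.}

The following adapts Ketonen's argument \cite{Ketonen} to systems; compare \cite[Theorem 4.9]{BMMS}.

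\begin{lem}\label{pseudo}
Let $M\subseteq M'$ be closed, and let $\varphi\in M'$ be unbounded over $M$. Every system $\W\subseteq M$ is contained in a system $\W'\subseteq M'$ with the following property. If $\nu$ is a limit of $\W'$, then every decreasing sequence $\langle A_n\rangle_n\in M$ has a pseudo-intersection $S$ with $\nu(S)=\lim_n\nu(A_n)$.
\end{lem}

\begin{proof}
Fix a limit $\mu$ of $\W$. For a decreasing sequence $\bar A=\langle A_n\rangle_n\in M$, the set
\[ S(\bar A)=\bigcup_n\big(A_n\cap[0,\varphi(n)]\big) \]
is a pseudo-intersection of $\bar A$ and belongs to $M'$. Let $\W'$ consist of all sets
\[ W'=\{p\in W\colon p(S(\bar A^j))>r_j\text{ for }j<l\}, \]
where $W\in\W$, $l\geq0$, the sequences $\bar A^j\in M$ are decreasing, and $r_j<\lim_n\mu(A^j_n)$ are rational. This is a directed family of convex sets, and $\W\subseteq\W'\subseteq M'$.

We check that $W'$ is large. As $\mu$ is in the closure of $W^{(n)}$, there is a first $p_n\in W^{(n)}$ with $p_n(A^j_n)>r_j$ for all $j<l$. The function $n\mapsto\max\supp p_n$ is in $M$. So $\supp p_n\subseteq[0,\varphi(n)]$ for infinitely many $n$, and for these $n$ we have $p_n\in W'$.

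If $\nu$ is a limit of $\W'$, then $\nu(S(\bar A))\geq\lim_n\mu(A_n)$ for all decreasing $\bar A\in M$. Constant sequences give $\nu(A)\geq\mu(A)$ for all $A\in M\cap\mathcal P(\omega)$, so $\nu$ and $\mu$ agree on these sets. Hence $\nu(S(\bar A))\geq\lim_n\nu(A_n)$. The reverse inequality holds for every pseudo-intersection.
\end{proof}

\subsection{Transfinite construction along a chain.}

\begin{prop}\label{chain}
Let $\langle M_\alpha\rangle_{\alpha<\lambda}$ be a splitting chain whose union $M$ includes a dominating family. Then there is a compact set $K$ of RB-minimal measures, none of them Q$^+$, such that every system $\W\subseteq M_0$ has a limit in $K$. If $M=\mathcal P(\HF)$, then this limit can be chosen to be a P-measure, and hence RK-minimal.
\end{prop}

\begin{proof}
For $\alpha=\gamma+n$, with $\gamma$ zero or a limit and $n\in\omega$, write $\alpha^*=\gamma+3n$. For each $\alpha<\lambda$ choose $g\in M_{\alpha^*+1}$ which splits blocks over $M_{\alpha^*}$. By Lemma \ref{split}(2), choose $\varphi\in M_{\alpha^*+2}$ unbounded over $M_{\alpha^*+1}$. Let $h_\alpha\in M_{\alpha^*+2}$ be defined from $g$ and $\varphi$ as in Lemma \ref{inv}.

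Let $K$ be the set of measures $\mu$ such that
\[ h_\alpha[\mu]=\mu\quad\text{and}\quad\mu(Y(h_\alpha,\rho))=1 \]
for all $\alpha<\lambda$ and all strictly increasing $\rho\in M_{\alpha^*}$. Then $K$ is compact. By Fact \ref{basic}(3) it contains no Q$^+$-measure.
\medskip

\textbf{Claim.} Every $\mu\in K$ is RB-minimal.
\medskip

Let $f$ be finite-to-one. Since $M$ is closed and includes a dominating family, there are $\alpha$ and a strictly increasing $\rho\in M_{\alpha^*}$ with $\rho(x)\geq\max f^{-1}[\{f(x)\}]$ for all $x$. Then $f^{-1}[\{f(x)\}]\subseteq N_\rho(x)$ for all $x$. Put $e(n)=h_\alpha(\min f^{-1}[\{n\}])$ for $n$ in the range of $f$, and $e(n)=n$ otherwise. The function $e$ is finite-to-one, and $e\circ f=h_\alpha$ on $Y(h_\alpha,\rho)$. Hence $(e\circ f)[\mu]=h_\alpha[\mu]=\mu$, which proves the Claim.
\medskip

Given $\W\subseteq M_0$, we build an increasing sequence of systems $\W_\alpha\subseteq M_{\alpha^*}$. Start with $\W_0=\W$ and take unions at limit steps. Suppose $\W_\alpha$ is given. Add to it all the sets $W[\rho,k]$ defined from $h_\alpha$, where $W\in\W_\alpha$, $\rho\in M_{\alpha^*}$ is strictly increasing and $k\geq1$. These sets are large by Lemma \ref{inv}. They decrease when $W$ decreases and $\rho,k$ increase, so the result is a system included in $M_{\alpha^*+2}$. Apply Lemma \ref{pseudo} to this system and the pair $M_{\alpha^*+2}\subseteq M_{\alpha^*+3}$, and let $\W_{\alpha+1}$ be the outcome.

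Any limit of the system $\bigcup_{\alpha<\lambda}\W_\alpha$ is a limit of $\W$ and lies in $K$. If $M=\mathcal P(\HF)$, then every decreasing sequence of sets belongs to some $M_{\alpha^*+2}$, so this limit is a P-measure. It is then RK-minimal by Fact \ref{basic}(1).
\end{proof}

\section{Minimal measures versus Q-measures}\label{exist}

\subsection{Generic existence.}

\begin{thm}\label{RB}
The following are equivalent.
\begin{enumerate}
\item $\dd\leq\uu$.
\item Every measure on an algebra of size less than $\dd$ extends to an RB-minimal measure which is not Q$^+$.
\item Every measure on an algebra of size less than $\dd$ extends to an RB-minimal measure.
\end{enumerate}
If they hold, then there are $2^\cc$ pairwise RB-incomparable RB-minimal measures which are shift invariant, extend the density and are not Q$^+$.
\end{thm}

\begin{proof}
Assume (1). Then $\dd\leq\rr$ by Fact \ref{known}(1). Let $M_0$ be any closed family of size less than $\dd$, and fix a dominating family $\{f_\alpha\colon\alpha<\dd\}$. Using Lemma \ref{split}(1) at successor steps and taking unions at limit steps, we obtain a splitting chain $\langle M_\alpha\rangle_{\alpha<\dd}$ with
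\[ f_\alpha\in M_{\alpha+1}\quad\text{and}\quad|M_\alpha|\leq|M_0|+|\alpha|<\dd. \]
So Proposition \ref{chain} applies. Choosing $M_0$ to include the system of Example \ref{exalg}, we get (2).

For the last assertion, choose pairwise disjoint infinite sets $Z_i\subseteq\omega\setminus\{0\}$, $i\in\omega$. Let $M_0$ be a countable closed family including all the systems $\W_{Z_i}$ of Example \ref{exdens}. Take $K$ from Proposition \ref{chain}, and let $\mu_i\in K$ be a limit of $\W_{Z_i}$. For every ultrafilter $\V$, the measure $\lim_{i\to\V}\mu_i$ belongs to $K$, is shift invariant and extends the density. The $\mu_i$ are concentrated on pairwise disjoint sets, so these $2^\cc$ measures are distinct. Comparable minimal measures are equivalent, and each equivalence class has size at most $\cc$. Hence $2^\cc$ of them are pairwise incomparable.

Clearly (2) implies (3). Finally, suppose that $\uu<\dd$. Let $\U$ be an ultrafilter with a base of size $\uu$, and let $\mathbb A$ be the algebra generated by this base. The only extension of $\delta_\U\restr\mathbb A$ is $\delta_\U$. It is not RB-minimal by Fact \ref{known}(2),(3), so (3) fails.
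\end{proof}

\begin{thm}\label{RK}
The following are equivalent.
\begin{enumerate}
\item $\dd=\uu=\cc$.
\item Every measure on an algebra of size less than $\cc$ extends to a P-measure which is RB-minimal, RK-minimal and not Q$^+$.
\item Every measure on an algebra of size less than $\cc$ extends to an RK-minimal P-measure.
\end{enumerate}
If they hold, then some measure with the properties listed in (2) is shift invariant and extends the density.
\end{thm}

\begin{proof}
Under (1) the chain in the previous proof has length $\cc$, so we can arrange that its union is $\mathcal P(\HF)$. Proposition \ref{chain}, applied to Examples \ref{exalg} and \ref{exdens}, gives (2) and the last assertion. Clearly (2) implies (3).

Assume (3). By \cite[Theorem 4.9]{BMMS}, if all measures on algebras of size less than $\cc$ extend to P-measures, then $\dd=\cc$. If $\uu<\cc$, then the measure $\delta_\U\restr\mathbb A$ from the previous proof has no RK-minimal extension, again by Fact \ref{known}(2),(3). So $\uu=\cc$.
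\end{proof}

\subsection{Two kinds of models.}

\begin{cor}\label{laver}
In the Laver model there is a shift invariant P-measure which is RB-minimal and RK-minimal, while there are no Q$^+$-measures.
\end{cor}

\begin{proof}
This model satisfies $\mathfrak b=\cc$, and $\mathfrak b\leq\min\{\dd,\uu\}$ holds in ZFC. So Theorem \ref{RK} applies. Miller \cite{Miller} showed that the model has no Q-points, and hence no Q-measures. That it has no Q$^+$-measures is proved in \cite{AMPS}; see \cite[Theorem 4.20]{BMMS}.
\end{proof}

Splitting chains can also exist when $\uu<\dd$.

\begin{prop}\label{FS}
After a finite support iteration of nontrivial ccc forcings whose length has uncountable cofinality, there is a shift invariant P-measure which is RB-minimal and RK-minimal. In particular, the existence of such a measure is consistent with $\uu<\dd$.
\end{prop}

\begin{proof}
Write the length as $\omega\cdot\lambda$, and let $M_\alpha=\mathcal P(\HF)\cap V[G_{\omega\cdot\alpha}]$ for $\alpha<\lambda$. These families are closed and their union is $\mathcal P(\HF)$. Each $M_{\alpha+1}$ contains a function $g\in\omega^\omega$ which is Cohen over $V[G_{\omega\cdot\alpha}]$. By genericity, $g$ splits blocks over $M_\alpha$. Now apply Proposition \ref{chain} to Example \ref{exdens}. The Blass--Shelah model of $\uu<\dd$ from \cite{BS89} is obtained by such an iteration over a Cohen extension.
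\end{proof}

\section{Obstructions to minimality}\label{obstr}

\subsection{Near coherence.}

The next proof uses the method of test families from \cite{NCF} and \cite{BB}, carried out inside the support of a measure.

\begin{prop}\label{diffuse}
Suppose that $\nu$ is a measure such that $f[\nu]$ is non-atomic for every finite-to-one $f$. Then there are infinitely many near coherence classes.
\end{prop}

\begin{proof}
By Fact \ref{known}(4) we may assume that $\uu<\dd$. Fix an ultrafilter $\U$ with a base $\{X_\alpha\colon\alpha<\uu\}$. It is a P-point. Put $f_\alpha(n)=|X_\alpha\cap n|$. Let $S$ be the set of ultrafilters consisting of $\nu$-positive sets. Every family of positive sets closed under finite intersections extends to a member of $S$.
\medskip

\textbf{Claim 1.} If $\V,\V'\in S$ are nearly coherent, then $f_\alpha[\V]=f_\alpha[\V']$ for some $\alpha$.
\medskip

Let $f[\V]=f[\V']$, where $f$ is nondecreasing and finite-to-one. The P-point $f[\U]$ contains sets of arbitrarily small $f[\nu]$-measure, so it contains an $f[\nu]$-null set $C$. Choose $X_\alpha\subseteq f^{-1}[C]$. The fibres of $f$ outside $f^{-1}[C]$ are intervals missing $X_\alpha$, so $f_\alpha$ is constant on each of them. Thus $f_\alpha$ factors through $f$ on the set $\omega\setminus f^{-1}[C]\in\V\cap\V'$. The claim follows.
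\medskip

\textbf{Claim 2.} Let $\G$ be a nonempty family of fewer than $\uu$ positive sets, closed under finite intersections, and let $f$ be finite-to-one. Then $T=\{f[\V]\colon\G\subseteq\V\in S\}$ is infinite.
\medskip

Suppose that $T$ is finite. Intersecting all members of $\G$ with a suitable set $f^{-1}[C]$, we may assume that $T$ has just one element $\mathcal R$. Then for each $B\in\mathcal R$ there is $G\in\G$ with $\nu(G\setminus f^{-1}[B])=0$. Choose a decreasing sequence of sets $B_n\in\mathcal R$ with $f[\nu](B_n)\to0$, and for $G\in\G$ let
\[ Z_G=\{n\colon\nu(G\cap f^{-1}[B_n\setminus B_{n+1}])>0\}. \]
The numbers $\nu(G\cap f^{-1}[B_n])$ are positive and tend to $0$, so $Z_G$ is infinite. Also $Z_{G\cap G'}\subseteq Z_G\cap Z_{G'}$. For any $Z\subseteq\omega$, either $\bigcup_{n\in Z}(B_n\setminus B_{n+1})$ or its complement is in $\mathcal R$. Accordingly, some $Z_G$ is included in $Z$ or disjoint from $Z$. So the sets $Z_G$ generate an ultrafilter. This contradicts $|\G|<\uu$ and proves the claim.
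\medskip

Fix $k\in\omega$. We build families $\G^i$, $i<k$, in $\uu$ steps, starting from $\{\omega\}$. At step $\alpha$ each of them has size at most $|\alpha|+\aleph_0$. By Claim 2 we can choose $\V^i\in S$ extending $\G^i$ so that the ultrafilters $f_\alpha[\V^i]$ are distinct. Choose pairwise disjoint sets $C^i\in f_\alpha[\V^i]$, add $f_\alpha^{-1}[C^i]$ to $\G^i$, and close under finite intersections. At the end, extend each $\G^i$ to a member of $S$. By Claim 1, no two of these $k$ ultrafilters are nearly coherent.
\end{proof}

\begin{thm}\label{classes}
If there are fewer than $2^\cc$ near coherence classes, then every RB-minimal or RK-minimal measure is a Q-measure and a finite convex combination of Q-points.
\end{thm}

\begin{proof}
By Fact \ref{known}(4) there are only finitely many classes. Regard the minimal measure $\mu$ as a Radon measure on $\beta\omega$. Write $\mu=\mu_a+\mu_c$, where $\mu_a$ is purely atomic and $\mu_c$ vanishes on points. Let $f$ be finite-to-one, and choose $h=e\circ f$ with $h[\mu]=\mu$.

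The map $h$ sends each atom to an atom of at least the same mass. For each $t>0$ there are only finitely many atoms of mass at least $t$. Suppose that $h$ permutes the atoms of each mass greater than $t$. Then it cannot send an atom of mass $t$ to one of them, nor two atoms of mass $t$ to the same atom. By induction, starting from the largest mass, $h$ permutes the atoms of each mass. This has three consequences.
\begin{itemize}
\item $h[\mu_c]=\mu_c$, and so $f[\mu_c]$ has no atoms.
\item Distinct atoms have distinct images under $f$.
\item Each atom $\U$ satisfies $h^n[\U]=\U$ for some $n\geq1$. By Fact \ref{known}(3), $f$ is one-to-one on a set $S_\U\in\U$.
\end{itemize}
Since $f$ was arbitrary, Proposition \ref{diffuse} gives $\mu_c=0$. Moreover, the atoms are Q-points in distinct near coherence classes, so there are finitely many of them. Finally, given $f$, choose pairwise disjoint sets $C_\U\in f[\U]$ for the atoms $\U$. Then $f$ is one-to-one on $\bigcup_\U(S_\U\cap f^{-1}[C_\U])$, which has measure $1$.
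\end{proof}

\subsection{Countable support iterations.}

For proper forcing we refer to \cite{Abraham}. We use the following standard iteration lemma for a countable support iteration of proper forcings. Let $N\prec H(\theta)$ be countable and contain the iteration and ordinals $\alpha<\beta$. Suppose that $r$ is $(N,\PP_\alpha)$-generic and forces that $\dot q\in N\cap\PP_\beta$ and $\dot q\restr\alpha\in\dot G_\alpha$. Then some $(N,\PP_\beta)$-generic $r'$ with $r'\restr\alpha=r$ forces $\dot q\in\dot G_\beta$.

\begin{lem}\label{limit}
Let $\PP_\delta$ be a countable support iteration of proper forcings which adds no dominating real, and let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\delta$. For each $k$, let $\dot f_k$ be a name for a function unbounded over $V[G_{\alpha_k}]$. Let $\varphi\in V$ be nondecreasing, and let $\dot Y_\varphi$ name the set
\[ \{y\colon f_k(y)\leq\varphi(y)\text{ for all }k\leq y\}. \]
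Then for every $p\in\PP_\delta$ there is a finite-to-one $\pi\in V$ such that, for every finite-to-one $e\in V$, some extension of $p$ forces that $(e\circ\pi)[\dot Y_\varphi]$ is thin.
\end{lem}

\begin{proof}
Call a pair $(q,s)\in\PP_\delta\times\omega$ \emph{$k$-good} if $s\geq k$ and $q\restr\alpha_k$ forces the following: for every $n$ there is $q'\leq q$ such that $q'\restr\alpha_k\in\dot G_{\alpha_k}$ and $q'\Vdash\dot f_k(s)>n$.

The conditions occurring in $k$-good pairs are dense. Indeed, fix $q$ and a generic $G_{\alpha_k}$ containing $q\restr\alpha_k$. For some $s$, the possible values of $\dot f_k(s)$ below $q$ in the quotient are unbounded, since otherwise a function from $V[G_{\alpha_k}]$ would bound $f_k$. As $f_k$ is nondecreasing, we can take $s\geq k$. It remains to strengthen $q\restr\alpha_k$ so that it decides such an $s$.

Take a countable $N\prec H(\theta)$ containing $p$ and all the data. Choose an interval partition $\langle J_i\rangle_i$ such that for every $\psi\in N\cap\omega^\omega$ we have $\psi(\max J_i)\leq\max J_{i+1}$ for almost all $i$. Let $\pi$ equal $i$ on $J_i$. Fix a finite-to-one $e\in V$.

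We construct $(N,\PP_{\alpha_k})$-generic conditions $r_k$ with $r_{k+1}\restr\alpha_k=r_k$, and $\PP_{\alpha_k}$-names $\dot q_k$ and $\dot s_k$. The condition $r_k$ will force that $(\dot q_k,\dot s_k)\in N$ is $k$-good and that $\dot q_k\restr\alpha_k\in\dot G_{\alpha_k}$. Start with the trivial condition $r_0$ and a $0$-good pair $(q_0,s_0)\in N$ with $q_0\leq p$.

At step $k$ work in $V[G_{\alpha_k}]$, where $r_k\in G_{\alpha_k}$. By goodness and density, for each $j$ there are $q^j\leq q_k$ and $H(j)>j$ such that
\[ q^j\restr\alpha_k\in G_{\alpha_k},\qquad q^j\Vdash\dot f_k(s_k)>\varphi(j),\qquad (q^j,H(j))\text{ is $(k+1)$-good}. \]
Choose the sequence $\langle q^j,H(j)\rangle_j$ in $N[G_{\alpha_k}]$. Each $q^j$ then lies in $N[G_{\alpha_k}]\cap V=N$.

Since $H$ is not dominating over $V$, there is a nondecreasing $\psi\in V$ with $H(j)\leq\psi(j)$ for infinitely many $j$. By elementarity we can take $\psi\in N[G_{\alpha_k}]\cap V=N$. So for infinitely many $j$ the interval $[j,H(j)]$ meets at most two of the $J_i$. Choose such a $j>s_k$ so large that the set
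\[ T_k=(e\circ\pi)\big[[j,H(j)]\big] \]
satisfies $\min T_k>k+\max T_{k-1}$ (there is no such requirement for $k=0$). Note that $|T_k|\leq2$. Put $q_{k+1}=q^j$ and $s_{k+1}=H(j)$.

For $s_k\leq y\leq j$ we have $k\leq y$, and $q_{k+1}$ forces
\[ \dot f_k(y)\geq\dot f_k(s_k)>\varphi(j)\geq\varphi(y). \]
Hence
\begin{equation}\label{window}
q_{k+1}\Vdash(e\circ\pi)\big[\dot Y_\varphi\cap[s_k,s_{k+1}]\big]\subseteq T_k.
\end{equation}
Back in $V$, the iteration lemma applied to $\dot q_{k+1}\restr\alpha_{k+1}$ provides $r_{k+1}$.

Let $r=\bigcup_k r_k$. It forces that the conditions $\dot q_k$ decrease and that $\dot q_k\restr\alpha_n\in\dot G_{\alpha_n}$ for all $k$ and $n$. As in the limit case of the iteration lemma, it follows that $r$ forces $\dot q_k\in\dot G_\delta$ for all $k$. In particular, $r$ is compatible with $p$. By \eqref{window}, $r$ forces that $(e\circ\pi)[\dot Y_\varphi\setminus s_0]$ is included in $\bigcup_kT_k$, which is thin.
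\end{proof}

\begin{thm}\label{CS}
Assume CH in $V$. Let $G$ be generic for a countable support iteration of length $\omega_2$ of proper forcings, each forced to have size at most $\aleph_1$. In $V[G]$ there is a shift invariant RB-minimal measure if and only if $\dd\leq\uu$.
\end{thm}

\begin{proof}
We use the standard properties of such iterations (see \cite{Abraham}). The iteration is proper and $\aleph_2$-cc, and no new reals appear at stages of uncountable cofinality. For $\alpha<\omega_2$ the model $V[G_\alpha]$ satisfies CH, and the rest of the iteration is of the same kind over it. We also use reflection \cite[Lemma 5.10]{BS87}: for every set of reals $E\in V[G]$ there is a club in $\omega_2$ such that $E\cap V[G_\alpha]\in V[G_\alpha]$ for all its elements $\alpha$ of cofinality $\omega_1$.

One implication follows from Theorem \ref{RB}. For the other, suppose that in $V[G]$ we have $\uu<\dd$ and $\mu$ is a shift invariant RB-minimal measure. Then $\dd=\aleph_2$, and some ultrafilter $\U$ has a base $\B$ of size $\aleph_1$. Let
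\[ E=\{h\in\omega^\omega\colon h[\mu]=\mu\}. \]
By reflection, minimality and a closure argument, there are arbitrarily large $\alpha<\omega_2$ such that
\begin{itemize}
\item $\B$ and $E_0=E\cap V[G_\alpha]$ belong to $V[G_\alpha]$,
\item for every finite-to-one $\pi\in V[G_\alpha]$ there is a finite-to-one $e\in V[G_\alpha]$ with $e\circ\pi\in E_0$.
\end{itemize}
Some condition in $G$ forces that $\dd=\aleph_2$ and that $\B$ generates an ultrafilter. So for large enough $\alpha$, the rest of the iteration forces both statements over $V[G_\alpha]$. Rename such a model $V[G_\alpha]$ as $V$. No dominating real is added over $V$, since it would yield a set splitting every member of $\B$.

As $\dd=\aleph_2$ is forced, we can choose in $V$ ordinals $0=\alpha_0<\alpha_1<\cdots<\omega_2$ and $\PP_{\alpha_{k+1}}$-names $\dot f_k$ for functions unbounded over $V[G_{\alpha_k}]$. Apply Lemma \ref{limit} with $\delta=\sup_k\alpha_k$. Since $E_0\in V$, a density argument shows that for every nondecreasing $\varphi\in V$ there is $h\in E_0$ such that $h[Y_\varphi]$ is thin. By Fact \ref{basic}(2),
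\begin{equation}\label{null}
\mu(Y_\varphi)\leq h[\mu](h[Y_\varphi])=\mu(h[Y_\varphi])=0.
\end{equation}

On the other hand, let $f(y)=\max_{k\leq y}f_k(y)$. Choose an interval partition $\langle I_n\rangle_n$ with $f(\max I_n)\leq\max I_{n+1}$, and let $t$ equal $n$ on $I_n$. By minimality, the non-atomic measure $\mu$ is an image of both $t[\mu]$ and $(t+1)[\mu]$, so these two measures are non-atomic. Hence some $C\in t[\U]$ has measure less than $1/3$ for both of them.

Choose $X\in\B$ with $X\subseteq t^{-1}[C]$, and let $\varphi(y)=\min(X\setminus y)$. Then $\varphi\in V$ is nondecreasing. If neither $t(y)$ nor $t(y)+1$ is in $C$, then
\[ \varphi(y)>\max I_{t(y)+1}\geq f(y), \]
and so $y\in Y_\varphi$. Thus $\mu(Y_\varphi)\geq1/3$, contradicting \eqref{null}.
\end{proof}

By the dichotomy \cite[Theorem 5.3]{BMMS}, every RB-minimal measure which is not Q$^+$ is RB-equivalent to a shift invariant one. So in Theorem \ref{CS} one may replace `shift invariant' with `not Q$^+$'.

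\section{Questions}\label{quest}

The existence of an RB-minimal measure which is not a Q-measure follows from $\dd\leq\uu$, and it implies that there are $2^\cc$ near coherence classes. By Proposition \ref{FS} the first implication cannot be reversed. We have not decided whether the second can.

\begin{prob}
Suppose that there are infinitely many near coherence classes. Must there be an RB-minimal measure which is not a Q-measure?
\end{prob}

The second half of \cite[Problem 7.2]{BMMS} asks for a model in which RB-minimal measures exist and are all Q-measures. By Theorem \ref{classes}, any model with a Q-point and finitely many near coherence classes would do. Such a model is described in \cite{Mildenberger}. We have not been able to verify the limit stages of that construction, so we state this consequence only conditionally.

Finally, our RK-minimal measures are P-measures, and this is why their construction has to exhaust all the reals.

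\begin{prob}
Does $\dd\leq\uu$ imply that there is an RK-minimal measure which is not Q$^+$?
\end{prob}

\end{document}
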